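# The measurable Livšic theorem for diffeomorphism cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Hölder cocycle of $C^{1+\beta}$ diffeomorphisms of a closed manifold $N$ over a hyperbolic system. We prove that every measurable solution of $A=(u\circ T)\,u^{-1}$ with values in $\mathrm{Homeo}(N)$ is, up to a constant, a Hölder family of diffeomorphisms. No bunching or closeness to the identity is assumed. If the cocycle is $C^2$ and preserves volume, the conclusion holds even when the maps $u(x)$ are merely measure-preserving bijections. We also treat countable Markov shifts, including Gibbs–Markov maps, and intermittent maps. The theorem fails for bi-Lipschitz cocycles.

## 1. Introduction

Let $T:X\to X$ be a dynamical system and $A$ a map from $X$ to a group. Write $A^n(x)=A(T^{n-1}x)\cdots A(x)$ and, if $T$ is invertible, $A^{-n}(x)=A^n(T^{-n}x)^{-1}$. We study the equation

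$$A(x)=u(Tx)\,u(x)^{-1}.\tag{1}$$

A continuous solution forces the *periodic orbit condition*

$$A^q(p)=\mathrm{id}\quad\text{whenever }T^qp=p.\tag{POC}$$

For real Hölder cocycles over hyperbolic systems, Livšic [L] proved two theorems. The *periodic theorem* says that (POC) gives a Hölder solution. The *measurable theorem* says that every measurable solution has a Hölder version. The second makes periodic orbits usable in ergodic theory, where degeneracies such as zero variance or non-ergodicity of an extension produce only measurable solutions.

### 1.1 Previous results

The periodic theorem is known without any smallness assumption for matrices (Kalinin [K]) and for diffeomorphisms (Kocsard–Potrie [KP] in low dimension, Avila–Kocsard–Liu [AKL] in general).

Pollicott and Walkden [PW] proved the measurable theorem for Lie groups under a *bunching* assumption: the growth of the cocycle is dominated by the hyperbolicity of the base. Butler [Bu] removed this assumption for matrices, and Zou and Cao [ZC] for operators on Banach spaces. These results do not apply to diffeomorphisms, whose action on the usual function spaces is not norm continuous.

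For diffeomorphism cocycles, the best result I know is that of Sadovskaya [S]. It assumes bunching or the existence of holonomies. It also covers partially hyperbolic bases and certain pairs of cocycles, which we do not consider.

Over non-uniformly expanding Markov maps, the measurable theorem is due to Gouëzel [G] for abelian groups, and to Bruin, Holland and Nicol [BHN] for Lie groups under bunching. For matrix cocycles over non-uniformly hyperbolic systems, Backes and Poletti [BP] proved Hölder continuity on sets of large measure.

Here we prove the measurable theorem for diffeomorphism cocycles with no bunching assumption. In the volume-preserving case we also drop all continuity of $u$ along the fibres.

### 1.2 Notation

Fix a closed manifold $N\subset\mathbb R^D$ with its induced Riemannian metric, a smooth probability volume $m$, and a closed tubular neighbourhood $U$. We extend maps of $N$ to $U$ by precomposing with the nearest-point projection. For $z\in N$, the derivative $Df(z)$ is then a $D\times D$ matrix vanishing on the normal space. Put

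$$\|f-f'\|_{C^1}=\sup_N|f-f'|+\sup_N\|Df-Df'\|,\qquad d_1(f,f')=\|f-f'\|_{C^1}+\|f^{-1}-f'^{-1}\|_{C^1}.$$

Fix $\beta\in(0,1]$. A diffeomorphism $f$ is *$L$-regular* if, for $\varphi\in\{f,f^{-1}\}$, $z\in N$ and $\zeta\in U$,

$$|\varphi\zeta-\varphi z|\le L|\zeta-z|,\qquad \|D\varphi(\zeta)-D\varphi(z)\|\le L|\zeta-z|^\beta,$$
$$|\varphi\zeta-\varphi z-D\varphi(z)(\zeta-z)|\le L|\zeta-z|^{1+\beta}.$$

The least such $L$ is comparable to the larger of the $C^{1+\beta}$ norms of $f$ and $f^{-1}$.

We consider measurable maps $u:X\to\mathcal G$ that solve (1) almost everywhere, in either of two cases.

- **(H)** $\mathcal G=\mathrm{Homeo}(N)$, with the metric $\rho(f,f')=\sup|f-f'|$.
- **(V)** $\beta=1$, and the maps $A(x)$ are $C^2$ and preserve $m$. Here $\mathcal G=\mathrm{Aut}(N,m)$ is the group of all invertible measure-preserving transformations modulo null sets, with $\rho(f,f')=\int|f-f'|\,dm$.

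In both cases $\mathcal G$ is a separable topological group and $\rho$ is right-invariant.

### 1.3 Results

A *hyperbolic system* is a transitive Anosov diffeomorphism, a transitive locally maximal hyperbolic set, or a transitive subshift of finite type. A measure has *local product structure* if it is locally equivalent to a product measure in stable and unstable coordinates. Equilibrium states of Hölder potentials are ergodic, fully supported, and have this property.

**Theorem A.** *Let $T:X\to X$ be a hyperbolic system, and $\mu$ an ergodic invariant probability with full support and local product structure. Let $A:X\to\mathrm{Diff}^r(N)$ be Hölder continuous, with $r>1$. Let $u$ be a measurable solution of (1), either in case (H), or in case (V) with $r\ge2$.*

*Then (POC) holds, and $u(x)=v(x)\circ h$ almost everywhere. Here $h\in\mathcal G$ is constant, and $v:X\to\mathrm{Diff}^1(N)$ is Hölder in the $C^1$ norm and solves (1) everywhere.*

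The constant $h$ is unavoidable, since $u\circ h$ solves (1) whenever $u$ does. If $u$ takes values in $\mathrm{Diff}^1(N)$, then $u$ itself has a Hölder version. The map $v$ is the solution supplied by the periodic theorem, so it has the further fibre regularity established in [AKL].

Case (V) is an isomorphism rigidity theorem. Suppose that the skew product $(x,z)\mapsto(Tx,A(x)z)$ is isomorphic to $T\times\mathrm{id}$ as a measure-preserving extension of $T$. Then it is conjugate to $T\times\mathrm{id}$ by a Hölder family of diffeomorphisms.

We deduce Theorem A from a non-uniform statement. Let $(\Sigma,\sigma)$ be the two-sided Markov shift of a strongly connected countable directed graph, and write $[a]=\{x_0=a\}$. We assume that:

- $\mu$ is an ergodic invariant probability that is positive on all nonempty cylinders;
- on each $[a]$, $\mu$ is equivalent to the product $\mu_a^-\times\mu_a^+$ of its marginals on $x^-=(x_j)_{j\le0}$ and $x^+=(x_j)_{j\ge0}$.

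By bounded distortion, this holds for natural extensions of transitive probability-preserving Gibbs–Markov maps. Fix $\kappa>0$ and numbers $L(a)\ge2$ with

$$\sum_a\mu[a]\log L(a)<\infty.$$

**Theorem B.** *Suppose that $A(x)$ is $L(x_0)$-regular for every $x\in\Sigma$, and that for all $n\ge0$*

$$d_1(A(x),A(y))\le L(x_0)e^{-\kappa n}\quad\text{if }x_j=y_j\text{ for }|j|\le n.\tag{2}$$

*If (1) has a measurable solution in case (H) or (V), then (POC) holds.*

For the one-sided shift $\Sigma^+$, let $d\le1$ be any metric such that $d(x,y)\le e^{-\kappa}d(\sigma x,\sigma y)$ whenever $x_0x_1=y_0y_1$. We equip $\Sigma^+$ with the projection of $\mu$.

**Theorem C.** *Suppose that $A(x)$ is $L(x_0)$-regular for $x\in\Sigma^+$, and that $d_1(A(x),A(y))\le L(x_0)d(x,y)$ when $x_0=y_0$. Let $u:\Sigma^+\to\mathcal G$ be a measurable solution of (1) in case (H) or (V).*

*Then $u=v\circ h$ almost everywhere, with $h\in\mathcal G$ constant and $v:\Sigma^+\to\mathrm{Diff}^1(N)$. On each $[a]$ the derivatives of $v(x)^{\pm1}$ are bounded, and for every $\beta'<\beta$*

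$$\sup_N|v(x)-v(y)|\le C_a\,d(x,y),\qquad \|v(x)-v(y)\|_{C^1}\le C_{a,\beta'}\,d(x,y)^{\beta'}.$$

This is a nonlinear counterpart of the main theorem of [G]. That theorem assumes that the local Lipschitz constants are integrable. We need only their logarithms to be integrable, but our constants depend on $a$.

**Corollary D.** *Let $0<\alpha<1$, and let $T(x)=x(1+2^\alpha x^\alpha)$ on $[0,\frac12]$ and $T(x)=2x-1$ on $(\frac12,1]$. Then Theorem A holds for $T$ and its absolutely continuous invariant probability.*

### 1.4 Method

Following Butler's strategy [Bu], we insert a long stretch of a periodic orbit $p$ between a typical past and a typical future. Holonomies based at one typical point, in the spirit of Viana [Vi], show that the cocycle has bounded derivative across the inserted stretch.

The difficulty is to deduce anything about the return map $P$ at $p$. Along the stretch, the cocycle is a composition of exponentially small perturbations of $P$. Without bunching, such perturbations can change the fibre orbits completely. Example 1 in §8 shows that this is a real obstruction.

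In case (H) we overcome it by shadowing in the fibre, an idea used in [AKL]. In case (V) the derivative is bounded only on sets of large measure, which a shadowing orbit may miss. There we use the nonpositive curvature of the space of $L^2$ Riemannian metrics. It plays the role of the avalanche principle of [GS].

## 2. Preliminaries

For a $C^1$ diffeomorphism $f$, put

$$\chi(f,z)=\log\max\big(\|Df(z)\|,\|Df^{-1}(fz)\|\big),\qquad \chi(f)=\sup_z\chi(f,z).$$

Then $\chi\ge0$, $\chi(f^{-1},fz)=\chi(f,z)$, and $\chi(f'f,z)\le\chi(f',fz)+\chi(f,z)$. The letters $C,c$ denote positive constants that may change from line to line.

A *random system* consists of an invertible ergodic probability-preserving system $(Y,S,\nu)$ on a Polish space and a measurable family of $L(y)$-regular maps $B(y)$, with $\log L\in L^1(\nu)$. A single diffeomorphism is the case where $Y$ is a point. A *lift* is an invariant probability for the skew product on $Y\times N$ that projects to $\nu$. Its *exponents* are the Lyapunov exponents of the derivative along $N$.

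Besides Oseledets' theorem, we use three standard results.

- **(F1) Semi-uniform ergodic theorem** [C], [JK]. If all exponents of all ergodic lifts vanish, then $\chi(B^n(y))=o(|n|)$ as $n\to\pm\infty$, for almost every $y$.
- **(F2) Stable manifold theorem** [R, §5]. If an ergodic lift has a negative exponent, then for almost every $(y,z)$ there is $z'\ne z$ with $|B^n(y)z-B^n(y)z'|\to0$ as $n\to+\infty$. For a positive exponent, the same holds as $n\to-\infty$.
- **(F3) Pesin's formula** [BL], [Liu]. If $\beta=1$ and the maps $B(y)$ are $C^2$ and preserve $m$, then the entropy of $\nu\times m$ relative to the base equals the integral of the sum of its positive exponents.

For matrices $M_0,\dots,M_{n-1}$, write $M_{j,i}=M_{j-1}\cdots M_i$, with $M_{i,i}=I$. Suppose that $\|M_{j,i}\|\le K$ for $0\le i\le j\le n$, that $\|W_j-M_j\|\le\eta$, and that $nK\eta\le1$. Expanding the product gives

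$$\|W_{n-1}\cdots W_0-M_{n,0}\|\le K\big((1+K\eta)^n-1\big)\le2nK^2\eta.\tag{3}$$

**Lemma 1.** *Let $K\ge\max(n,3)$ and $\delta^\beta\le K^{-7}$. For $0\le j<n$, let $f_j$ be $K$-regular and let $d_1(f_j,f_j')\le\delta$. Put $F_j=f_{j-1}\cdots f_0$ and $F_j'=f'_{j-1}\cdots f'_0$. Suppose that the matrices $M_j=Df_j(F_jz)$ satisfy $\|M_{j,i}\|\le K$ for $0\le i\le j\le n$. Then for $z'\in N$ with $|z'-z|\le\delta$,*

$$|F_n'z'-F_nz|\le K^3\delta,\qquad \|DF_n'(z')-DF_n(z)\|\le K^9\delta^\beta.$$

*Proof.* Let $\Delta_j=F_j'z'-F_jz$. Then $\Delta_{j+1}=M_j\Delta_j+e_j$ with $|e_j|\le\delta+K|\Delta_j|^{1+\beta}$. If $|\Delta_i|\le K^3\delta$ for $i<j$, then $|e_i|\le2\delta$ for $i<j$, and so

$$|\Delta_j|\le K\delta+2nK\delta\le K^3\delta.$$

This proves the first bound by induction. It follows that $\|Df_j'(F_j'z')-M_j\|\le\delta+K(K^3\delta)^\beta\le K^5\delta^\beta$. Now apply (3). ∎

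## 3. Holonomies from a typical point

In this section we assume the hypotheses of Theorem B. Put $\Phi_x=u(x)^{-1}$. By Lusin's theorem, $\Phi$ is uniformly continuous on a compact set $\Lambda\subset\Sigma$ with $\mu(\Lambda)>1/2$.

Let $\Omega$ be an invariant set of full measure on which (1) holds, and on which the forward and backward Birkhoff averages of $1_\Lambda$, of $\log L(x_0)$ and of every $1_{[a]}$ converge to their means. For $x\in\Omega$,

$$\Phi_{\sigma^nx}\,A^n(x)=\Phi_x,\qquad L(x_n)=e^{o(|n|)},\qquad \prod_{|j|\le n}L(x_j)=e^{O(n)}.\tag{4}$$

Call a compact set $G\subset N$ *tame* for $g\in\Sigma$ if

$$\sup_{z\in G}\chi(A^n(g),z)=o(|n|)\quad\text{as }n\to\pm\infty.$$

**Lemma 2.** *For almost every $g$, the following holds. In case (H), $N$ is tame. In case (V), there are tame sets of measure arbitrarily close to $1$.*

*Proof.* (H) Suppose that an ergodic lift of $\mu$ has a nonzero exponent. By (F2), there are $x\in\Omega$ and $z\ne z'$ whose fibre orbits are asymptotic in one time direction. In that direction, $\sigma^nx\in\Lambda$ infinitely often. The family $\Phi(\Lambda)$ is compact, hence equicontinuous. So (4) gives $\Phi_xz=\Phi_xz'$, which is impossible. Now apply (F1).

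(V) The map $(x,z)\mapsto(x,u(x)z)$ is an isomorphism over $\Sigma$ from $\sigma\times\mathrm{id}$ to the skew product. The relative entropy of $\mu\times m$ is therefore zero. By (F3) there is no positive exponent. Since volume is preserved, all exponents vanish almost everywhere. Fubini's and Egorov's theorems finish the proof. ∎

Let $W^s(g)=\{y:y^+=g^+\}$ and $W^u(g)=\{y:y^-=g^-\}$. For $n\ge0$, define

$$h^s_{y,n}=A^n(y)^{-1}A^n(g)\quad(y\in W^s(g)),\qquad h^u_{y,n}=A^{-n}(y)^{-1}A^{-n}(g)\quad(y\in W^u(g)).$$

**Lemma 3.** *Let $G$ be tame for $g\in\Omega$, and let $*\in\{s,u\}$. For every $y\in W^*(g)$, the maps $h^*_{y,n}$ converge uniformly on $G$ to a map $H^*_y$. There are $C,c,r>0$, independent of $y$, with the following properties.*

1. *For $z\in G$ and all $n$, $\chi(h^*_{y,n},z)\le C$. For $z,\zeta\in G$ with $|z-\zeta|\le r$,*
$$C^{-1}|z-\zeta|\le|H^*_yz-H^*_y\zeta|\le C|z-\zeta|.$$
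2. *If $y,y'\in W^*(g)$ agree on $[-k,k]$, then $|H^*_y-H^*_{y'}|\le Ce^{-ck}$ on $G$.*
3. *If $y\in\Omega$, then $H_y^*=u(y)u(g)^{-1}$ on $G$. In case (V) this equality holds almost everywhere on $G$.*

*Proof.* We treat $*=s$; the other case is its time reversal. Write $f_j=A(\sigma^jg)$, $f_j'=A(\sigma^jy)$, $F_n=A^n(g)$ and $h_n=h^s_{y,n}$. Then

$$h_{n+1}=h_n\psi_n,\qquad \psi_n=F_n^{-1}f_n'^{-1}f_nF_n.$$

Fix $z\in G$. We compare $\psi_n$ with $F_n^{-1}f_n^{-1}f_nF_n=\mathrm{id}$, viewed as a composition of $2n+2$ maps. By (2), the two compositions differ in one factor, by at most $e^{-\kappa n+o(n)}$. By tameness and (4), Lemma 1 applies with $K=e^{o(n)}$, uniformly in $z$ and $y$.

Put $r_n=e^{-\kappa n/4}$, and let $O_n=\{\zeta\in N:|\zeta-z|\le r_n\}$. Apply Lemma 1 first with $z'=z$ and $\delta=L(g_n)e^{-\kappa n}$, and then with $\delta=4r_n$. For $n\ge n_0$, with $n_0$ independent of $z$ and $y$, we obtain

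$$|\psi_nz-z|\le r_n^2,\qquad \mathrm{Lip}\big((\psi_n-\mathrm{id})|_{O_n}\big)\le r_n^{\beta/2}.$$

The second bound comes from integrating the derivative estimate along short geodesics.

After increasing $n_0$, these bounds give $\psi_n(O_{n+1})\subset O_n$. Since $\sum r_n^{\beta/2}<\infty$, the map $h_n=h_{n_0}\psi_{n_0}\cdots\psi_{n-1}$ is $C$-bi-Lipschitz on $O_n$. In particular $\chi(h_n,z)\le C$ and $|h_{n+1}z-h_nz|\le Cr_n^2$. So the limit exists, and

$$|H^s_y-h_n|\le Cr_n^2\quad\text{on }G.\tag{5}$$

Given close distinct points $z,\zeta\in G$, choose $n$ with $r_{n+1}<|z-\zeta|\le r_n$. The errors in (5) are then $O(|z-\zeta|^2)$, which proves property 1.

For property 2, telescoping with (2) and (4) gives $\sup_N|h^s_{y,n}-h^s_{y',n}|\le e^{C_1n-\kappa k}$ for a constant $C_1$. Take $n=\lfloor\kappa k/(2C_1)\rfloor$ and use (5).

For property 3, (4) and the right-invariance of $\rho$ give

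$$\rho(\Phi_yh_n,\Phi_g)=\rho(\Phi_{\sigma^ny},\Phi_{\sigma^ng}).$$

Both orbits visit $\Lambda$ with frequency greater than $1/2$, so they visit it simultaneously infinitely often. Along these times the right side tends to zero. Hence a subsequence of $h_n$ tends to $\Phi_y^{-1}\Phi_g=u(y)u(g)^{-1}$ in $\mathcal G$. This identifies the limit on $G$. ∎

## 4. Exponential growth survives small perturbations

The first lemma concerns the largest derivative.

**Lemma 4.** *Suppose that an ergodic lift of a random system has a nonzero exponent. Let $\lambda>0$ be the largest absolute value of its exponents. For almost every $y$ and every $\theta>0$, the following holds. If $C^1$ diffeomorphisms $f_{n,j}$ satisfy $d_1(f_{n,j},B(S^jy))\le e^{-\theta n}$ for $0\le j<n$ and all large $n$, then*

$$\chi(f_{n,n-1}\cdots f_{n,0})\ge\lambda n-o(n).$$

*Proof.* Take a typical point $(y,z)$ of the lift. Put $z_j=B^j(y)z$ and $M_j=DB(S^jy)(z_j)$. Assume first that $\lambda$ is an exponent.

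Split $\mathbb R^D=E_j^+\oplus E_j^-$, with projections $\Pi_j^\pm$. Here $E_j^+$ is the sum of the Oseledets spaces at time $j$ with positive exponent, and $E_j^-$ is the sum of the others and the normal space. By Oseledets' theorem and the temperedness of its constants, $\|M_{n,0}\|=e^{\lambda n+o(n)}$ and, uniformly in $0\le i\le j\le n$,

$$\|M_{j,i}\|\le e^{\lambda(j-i)+o(n)},\qquad \|M_{j,i}\Pi_i^-\|\le e^{o(n)},\qquad \|(M_{j,i}|_{E_i^+})^{-1}\Pi_j^+\|\le e^{o(n)}.\tag{6}$$

For vectors $e=(e_0,\dots,e_{n-1})$ and $0\le j\le n$, define

$$(\Gamma e)_j=\sum_{i<j}M_{j,i+1}\Pi^-_{i+1}e_i-\sum_{j\le i<n}(M_{i+1,j}|_{E_j^+})^{-1}\Pi^+_{i+1}e_i.$$

Then $(\Gamma e)_{j+1}=M_j(\Gamma e)_j+e_j$. Choose $K=e^{o(n)}$ such that $\Gamma$ has norm at most $K$ in the maximum norm, and the maps $B(S^jy)$, $0\le j<n$, are $K$-regular.

Put $\delta=e^{-\theta n}$. For $\Delta=(\Delta_0,\dots,\Delta_n)$ with $\max|\Delta_j|\le2K\delta$, set

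$$e_j(\Delta)=f_{n,j}(z_j+\Delta_j)-z_{j+1}-M_j\Delta_j.$$

For large $n$ this is defined, and $|e_j(\Delta)|\le\delta+K(2K\delta)^{1+\beta}\le2\delta$. By Brouwer's theorem, $\Delta\mapsto\Gamma e(\Delta)$ has a fixed point. The points $z_j'=z_j+\Delta_j$ then satisfy $z'_{j+1}=f_{n,j}(z_j')$.

Replacing $z_0'$ by its projection to $N$, we obtain an orbit in $N$ with $|z_j'-z_j|\le4K\delta$. Thus $W_j=Df_{n,j}(z_j')$ satisfies $\|W_j-M_j\|\le e^{-\theta\beta n+o(n)}$. Apply (3) to $e^{-\lambda}M_j$ and $e^{-\lambda}W_j$. This gives

$$\|W_{n-1}\cdots W_0\|\ge e^{\lambda n-o(n)}-e^{(\lambda-\theta\beta)n+o(n)}=e^{\lambda n-o(n)}.$$

If instead $-\lambda$ is an exponent, run the same argument with the inverse maps in reverse order, starting at $z_n$. The estimates (6) hold for that sequence with the exponents negated, and $\chi(f^{-1})=\chi(f)$. ∎

The second lemma concerns the mean derivative. For a $C^1$ diffeomorphism $f$ preserving $m$, let $s_i(f,z)$ be the singular values of $Df(z)$ on $T_zN$, and put

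$$\ell(f)^2=\int_N\sum_i\big(\log s_i(f,z)\big)^2\,dm(z).$$

Then

$$\|\chi(f,\cdot)\|_{L^2}\le\ell(f)\le\sqrt{\dim N}\,\|\chi(f,\cdot)\|_{L^2}.\tag{7}$$

This quantity has a well-known geometric meaning. The inner products on $T_zN$ form a symmetric space of nonpositive curvature [BH, II.10]. The distance between two of them is $(\sum_i\log^2s_i)^{1/2}$, where the $s_i$ are the singular values of the identity map from one to the other.

Let $\mathcal M$ be the space of measurable Riemannian metrics on $N$ at finite $L^2(m)$ distance from the given metric $Q_0$. Let $Z$ be the pointwise midpoint of $Q',Q''\in\mathcal M$. Integrating the pointwise CAT(0) inequalities gives, for all $Q\in\mathcal M$,

$$\mathrm{dist}(Q,Z)^2\le\tfrac12\mathrm{dist}(Q,Q')^2+\tfrac12\mathrm{dist}(Q,Q'')^2-\tfrac14\mathrm{dist}(Q',Q'')^2,\tag{8}$$

$$\mathrm{dist}(Q,Z)\le\tfrac12\mathrm{dist}(Q,Q')+\tfrac12\mathrm{dist}(Q,Q'').\tag{9}$$

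Volume-preserving diffeomorphisms act isometrically on $\mathcal M$ by pullback, and $\ell(f)=\mathrm{dist}(Q_0,f^*Q_0)$. In particular, $\ell$ is subadditive and $\ell(f^{-1})=\ell(f)$.

**Lemma 5.** *Let $P$ be a $C^{1+\beta}$ diffeomorphism, and let $f_{n,j}$, $0\le j<n$, be $C^1$ diffeomorphisms. Suppose that they all preserve $m$, and that*

$$d_1(f_{n,j},P)\le Ce^{-c\min(j,n-j)}.\tag{10}$$

*If $\ell(f_{n,n-1}\cdots f_{n,0})=o(n)$, then $\ell(P^n)=o(n)$.*

*Proof.* Let $\lambda=\lim\ell(P^n)/n$. Choose $L\ge2$ such that $P$ is $L$-regular and $\chi(f_{n,j})\le\log L$ for all $n,j$. Fix an integer $b$ with $c\beta b>22\log L$.

Fix any integer $J\ge2$. Put $n=(J+2b)k$ and let $k\to\infty$. Discard the first $bk$ and the last $bk$ factors $f_{n,j}$. Group the others into consecutive compositions $\varphi_1,\dots,\varphi_J$ of $k$ factors each.

Use Lemma 1 with $K=L^{2k}$ and $\delta=Ce^{-cbk}$ to compare $\varphi_j$ with $P^k$, and $\varphi_{j+1}\varphi_j$ with $P^{2k}$. For large $k$ we have $\delta^\beta\le K^{-11}$, so the derivatives differ by at most $K^{-2}$ at every point. Their singular values on $TN$ are at least $K^{-1}$. Hence

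$$\ell(\varphi_j)=\lambda k+o(k),\qquad \ell(\varphi_{j+1}\varphi_j)=2\lambda k+o(k).$$

Put $Q_j=(\varphi_j\cdots\varphi_1)^*Q_0$. The two quantities above are $\mathrm{dist}(Q_{j-1},Q_j)$ and $\mathrm{dist}(Q_{j-1},Q_{j+1})$. By (8), $Q_j$ is within $o(k)$ of the midpoint of $Q_{j-1}$ and $Q_{j+1}$. By (9), the numbers $t_j=\mathrm{dist}(Q_0,Q_j)$ therefore satisfy

$$t_{j+1}-t_j\ge t_j-t_{j-1}-o(k).$$

Since $t_0=0$ and $t_1=\lambda k+o(k)$, we get $t_J\ge J\lambda k-o(k)$.

On the other hand, the hypothesis and subadditivity give

$$t_J=\ell(\varphi_J\cdots\varphi_1)\le o(k)+2bk\sqrt{\dim N}\log L.$$

Thus $J\lambda\le2b\sqrt{\dim N}\log L$. As $b$ does not depend on $J$, this forces $\lambda=0$. ∎

## 5. Proof of Theorem B

Let $\sigma^qp=p$. Put $P=A^q(p)$, $a=p_0$ and $w=p_0\cdots p_{q-1}$. For $g\in[a]$, insert $n$ copies of $w$ at the origin:

$$g^{(n)}=(g^-,\,w^ng^+).$$

Then $g^{(n)}\in W^u(g)$ and $\sigma^{nq}g^{(n)}\in W^s(g)$, and $g^{(n)}$ agrees with $p$ on $[0,nq]$.

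**Step 1: for almost every $g\in[a]$, all the points $g^{(n)}$ lie in $\Omega$.**

Let $b'b$ be an allowed word, and suppose $\mu_b^+(E)>0$. The set $\{x:x_{-1}=b',\ x^+\in E\}$ is a product of two sets of positive measure, so it has positive $\mu$-measure. By invariance, $\mu^+_{b'}(b'E)>0$.

Consequently, preimages of null sets under $g^+\mapsto w^ng^+$ are null. By Fubini's theorem and the product structure, the same holds for $g\mapsto g^{(n)}$. This proves the claim.

Fix such a point $g\in\Omega$ that also satisfies Lemma 2. In case (H) we always take $G=N$. Put

$$f_{n,j}=A^q(\sigma^{jq}g^{(n)}),\qquad B_n=A^{nq}(g^{(n)})=f_{n,n-1}\cdots f_{n,0}.$$

By (2), the maps $f_{n,j}$ satisfy (10). In particular $\chi(f_{n,j})\le C_0$ for some constant $C_0$.

**Step 2: $\chi(B_n)=O(1)$ in case (H), and $\ell(B_n)=o(n)$ in case (V).**

Let $G$ be tame. Write $H^u=H^u_{g^{(n)}}$ and $H^s=H^s_{\sigma^{nq}g^{(n)}}$. By (1) and Lemma 3(3),

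$$B_n\circ H^u=H^s\quad\text{on }G,$$

after removing a null set in case (V).

Cut $G$ into finitely many Borel pieces $G_i$ of diameter at most $r$. By Lemma 3(1), $B_n$ is $C^2$-bi-Lipschitz on each $H^u(G_i)$, where $C$ does not depend on $n$. So $\chi(B_n,z)\le2\log C$ at the Lebesgue density points of these sets, and hence almost everywhere on $H^u(G)$.

In case (H), $H^u(G)=N$, and the bound holds everywhere by continuity.

In case (V), $H^u$ agrees on $G$ with a measure-preserving bijection, so the bound holds on a set of measure $m(G)$. Everywhere we have $\chi(B_n,z)\le C_0n$. Therefore

$$\limsup_n\ n^{-1}\|\chi(B_n,\cdot)\|_{L^2}\le C_0\sqrt{1-m(G)}.$$

Let $m(G)\to1$ and use (7).

**Step 3: $P$ has subexponential growth.**

Let $\|\cdot\|_\bullet$ be the supremum norm in case (H) and the $L^1(m)$ norm in case (V). We claim that

$$\|\chi(P^n,\cdot)\|_\bullet=o(n).\tag{11}$$

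In case (V), this follows from Step 2, Lemma 5 and (7).

In case (H), suppose that (11) fails. By (F1), $P$ has an ergodic measure with a nonzero exponent. Let $\lambda>0$ be as in Lemma 4. Fix $\theta>0$ and put $b=\lceil\theta n\rceil$. The $n$ middle factors of $B_{n+2b}$ are within $Ce^{-c\theta n}$ of $P$.

By Lemma 4, their composition has $\chi\ge\lambda n-o(n)$. By Step 2, it has $\chi\le O(1)+2bC_0$. Hence $\lambda\le2\theta C_0$ for every $\theta>0$, a contradiction.

**Step 4: $P=\mathrm{id}$.**

We compare the insertions of $2k$ and $2k+1$ copies of $w$. Put

$$y=g^{(2k)},\quad y'=g^{(2k+1)},\qquad x=\sigma^{kq}y,\quad x'=\sigma^{kq}y',\quad x''=\sigma^qx'.$$

All these points lie in $\Omega$. We claim that, as $k\to\infty$,

$$\rho(u(x),u(x'))\to0,\qquad \rho(u(x),u(x''))\to0.\tag{12}$$

First we bound $R_k(\zeta)=\max_{0\le j\le kq}\chi(A^j(y),\zeta)$. Fix $s$, and group $f_{2k,0},\dots,f_{2k,k-1}$ into consecutive blocks of $s$ factors, with a remainder. By (10), all but $O_s(1)$ of these blocks $\varphi$ satisfy $\chi(\varphi,\cdot)\le\chi(P^s,\cdot)+1$. Hence

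$$R_k(\zeta)\le O_s(1)+\sum_{0\le i<\lfloor k/s\rfloor}\Big(\chi\big(P^s,A^{isq}(y)\zeta\big)+1\Big).$$

Using the invariance of $m$ in case (V), we get

$$\limsup_k\frac{\|R_k\|_\bullet}{k}\le\frac{\|\chi(P^s,\cdot)\|_\bullet+1}{s}.$$

Letting $s\to\infty$ and using (11) gives $\|R_k\|_\bullet=o(k)$.

Now let $G$ be tame. On $G$ (almost everywhere in case (V)) we have

$$u(x)u(g)^{-1}=A^{kq}(y)H^u_y,\qquad u(x')u(g)^{-1}=A^{kq}(y')H^u_{y'}.\tag{13}$$

The sequences $y,y'$ agree on $(-\infty,2kq]$. By Lemma 3(2) and (2), there is $\delta=Ce^{-ck}$ such that $|H^u_y-H^u_{y'}|\le\delta$ on $G$ and $d_1(A(\sigma^jy),A(\sigma^jy'))\le\delta$ for $0\le j<kq$.

Put $\varepsilon=c\beta/8$. For large $k$, Lemma 1 applies with $K=e^{\varepsilon k}$ at every point $H^u_yz$, $z\in G$, for which $2R_k(H^u_yz)\le\varepsilon k$. For these $z$, the two maps in (13) differ by at most $K^3\delta$, which tends to zero.

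In case (H), this covers every $z\in N$ for large $k$. In case (V), Markov's inequality shows that it covers a set of measure $m(G)-o(1)$, and $m(G)$ is arbitrarily close to $1$. Right-invariance of $\rho$ now gives the first limit in (12).

For the second limit, start from the other end of the inserted words. The points $\tilde y=\sigma^{2kq}y$ and $\tilde y'=\sigma^{(2k+1)q}y'$ lie in $W^s(g)$ and agree on $[-2kq,\infty)$. Moreover $x=\sigma^{-kq}\tilde y$ and $x''=\sigma^{-kq}\tilde y'$. The same argument applies with $H^s$, $A^{-kq}$ and $P^{-1}$, since (11) also holds for $P^{-1}$. This proves (12).

Finally,

$$\rho(A^q(x'),\mathrm{id})=\rho(u(x''),u(x'))\to0.$$

The point $x'$ agrees with $p$ on $[-kq,kq]$, so $A^q(x')\to P$ uniformly. Hence $\rho(P,\mathrm{id})=0$. As $P$ is continuous, $P=\mathrm{id}$. ∎

## 6. Proof of Theorem A

We use the periodic theorem [AKL, Theorem 1.1 and Corollary 1.2] in the following form. A Hölder cocycle in $\mathrm{Diff}^r(N)$, $r>1$, over a hyperbolic system that satisfies (POC) has a Hölder solution $v:X\to\mathrm{Diff}^1(N)$ of (1).

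**Coding.** Take a Markov partition into small rectangles, with its Hölder coding $\pi:\Sigma\to X$ by a transitive subshift of finite type [Bo]. The stable and unstable boundaries are closed, nowhere dense, and respectively forward and backward invariant. By ergodicity and full support, they are null.

So $\pi$ is one-to-one over a set of full measure, and $\mu$ lifts to an ergodic measure on $\Sigma$. The lift is positive on cylinders, because their images have nonempty interior. It has the required product structure, because $\pi$ respects stable and unstable coordinates.

Theorem B, with $\beta=\min(r-1,1)$, gives (POC) for $A\circ\pi$. By the periodic theorem on $\Sigma$, the maps $A^n(x)$, $x\in X$, $n\in\mathbb Z$, are uniformly Lipschitz.

**The periodic orbit condition on $X$.** Suppose first that $T^np'=p'$ and that $p'$ is interior to a rectangle. Any code $x$ of $p'$ has $x_0=x_n$. Repeating $x_0\cdots x_{n-1}$ gives a code of $p'$ with period $n$, so $A^n(p')=\mathrm{id}$. The same follows for every periodic orbit that meets the interior of a rectangle.

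Now let $T^qp=p$ be arbitrary. Fix a point $o$ interior to a rectangle, and let $\delta>0$ be small. By transitivity, there is an orbit segment $y,\dots,T^ny$ that starts and ends within $\delta$ of $p$ and passes within $\delta$ of $o$. For each $n'\in\{n,n+q\}$, the Anosov closing lemma gives $p'=T^{n'}p'$ with

$$\mathrm{dist}(T^jy,T^jp')\le C\delta e^{-c\min(j,n'-j)},\qquad 0\le j\le n'.$$

The orbit of $p'$ meets the interior of a rectangle, so $A^{n'}(p')=\mathrm{id}$. Telescoping with the uniform Lipschitz bound gives $\sup|A^{n'}(y)-\mathrm{id}|\le C\delta^\gamma$, where $\gamma$ is a Hölder exponent of $A$. Hence

$$\sup|A^q(T^ny)-\mathrm{id}|=\sup|A^{n+q}(y)-A^n(y)|\le2C\delta^\gamma.$$

Letting $\delta\to0$ gives $A^q(p)=\mathrm{id}$.

**Identifying $u$.** Let $v$ be the solution given by the periodic theorem on $X$. Normalize it to equal $\mathrm{id}$ at a point with dense orbit. In case (V), the maps $v(x)$ then preserve $m$ along that orbit, and hence everywhere. In both cases, $x\mapsto v(x)^{-1}u(x)$ is a measurable invariant map into the separable space $\mathcal G$. By ergodicity it is almost everywhere constant. ∎

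## 7. Non-uniformly expanding maps

### Proof of Theorem C

View $A$ and $u$ as functions on $\Sigma$. Condition (2) holds, so Theorem B gives (POC).

**Step 1: $N$ is tame for almost every $g$, also in case (V).**

Otherwise (F1) gives an ergodic lift of $\mu$ with a nonzero exponent. Take $\lambda>0$ and $y\in\Omega$ as in Lemma 4. Fix $\theta>0$ and a symbol $a$. Since $a$ occurs in $y$ with a positive frequency, for large $n$ there are

$$i\in[-2\theta n,-\theta n],\qquad j\in[(1+\theta)n,(1+2\theta)n]\qquad\text{with }y_i=y_j=a.$$

Let $p$ be the point of period $j-i$ that agrees with $y$ on $[i,j]$. By (2), (4) and Lemma 4, $\chi(A^n(p))\ge\lambda n-o(n)$.

By (POC), $A^n(p)$ is the inverse of the composition of the remaining factors in one period. So

$$\chi(A^n(p))\le\sum_{l\in[i,0)\cup[n,j)}\log L(y_l)\le4\theta n\int\log L(x_0)\,d\mu+o(n).$$

For small $\theta$ this is a contradiction.

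**Step 2: regularity on one cylinder.**

By the product structure, we can choose $g\in[a]\cap\Omega$ such that $N$ is tame for $g$, and $(g^-,y)\in\Omega$ for almost every $y\in[a]\subset\Sigma^+$. Write

$$F_{y,n}=A^{-n}(g^-,y),\qquad h_{y,n}=F_{y,n}^{-1}A^{-n}(g),\qquad H_y=\lim_n h_{y,n}.$$

By Lemma 3, $u(y)=H_yu(g)$ for almost every $y\in[a]$, and $\chi(h_{y,n})\le C$. Consequently $\chi(F_{y,n})=o(n)$ uniformly in $y$.

Thus $h_{y,n}$ is a composition of $2n$ maps whose partial compositions all have derivative at most $e^{o(n)}$. Lemma 1, with $K=e^{o(n)}$ and $\delta=e^{-\kappa n+o(n)}$, gives

$$\|h_{y,n+1}-h_{y,n}\|_{C^1}\le e^{-\kappa\beta n+o(n)},$$

$$\|h_{y,n}-h_{y',n}\|_{C^1}\le e^{-\kappa\beta n+o(n)}\quad\text{if }d(y,y')\le e^{-\kappa n}.$$

For the first estimate, insert a factor and its inverse in the middle of $h_{y,n}$, as in Lemma 3.

So $H_y$ is a $C^1$ limit of uniformly bi-Lipschitz diffeomorphisms. It is therefore a $C^1$ diffeomorphism with $\chi(H_y)\le C$. Choosing $e^{-\kappa n}$ comparable to $d(y,y')$ gives $\|H_y-H_{y'}\|_{C^1}\le Cd(y,y')^{\beta'}$.

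Telescoping $F_{y,n}^{-1}-F_{y',n}^{-1}$ gives

$$\sup_N|H_y-H_{y'}|\le\sum_{j\ge0}\mathrm{Lip}(F_{y,j}^{-1})\,L(g_{-j-1})\,e^{-\kappa j}d(y,y')\le Cd(y,y').$$

**Step 3: a single constant.**

Denote the point chosen for $[a]$ by $g^a$. If $ab$ is allowed, equation (1) at a typical point of $[ab]$ shows that $u(g^b)u(g^a)^{-1}$ is a $C^1$ diffeomorphism. By connectedness of the graph, this holds for all $a,b$. Fix a symbol $b$ and put $h=u(g^b)$. Then $v(y)=H_y\,u(g^a)\,h^{-1}$, for $y\in[a]$, has the required properties. ∎

### Proof of Corollary D

The first return map to $(\frac12,1]$ is a full-branch Gibbs–Markov map with integrable return time; see [LSV] and [G, §1.3]. On the branch with return time $n$, the induced cocycle is $A^n$. By the chain rule it is $C^n$-regular, and

$$d_1(A^n(x),A^n(y))\le C^n|x-y|^\gamma$$

on that branch, with $C$ and $\gamma\in(0,1]$ independent of $n$. Theorem C applies with $L(n)=C^n$ and $d(x,y)=|x-y|^\gamma$.

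In particular $u=v\circ h$ almost everywhere on the branch $(\frac34,1]$. There $v$ is Hölder in the $C^1$ norm and $\chi(v(x))$ is bounded.

The map $T^2$ sends this branch affinely onto $(0,1]$. So the formula $\tilde v(T^2x)=A^2(x)v(x)$ defines a Hölder version of $u\circ h^{-1}$ on $(0,1]$. It extends to $0$ as a diffeomorphism, since $\chi(\tilde v(x))$ is bounded. By continuity on each of the two branches of $T$, it solves (1) everywhere. This gives (POC). ∎

## 8. Limits of the theorem

**Example 1. Theorem A fails for uniformly bi-Lipschitz cocycles that are Hölder in the uniform distance.**

Let $N=[-1,1]/(-1\sim1)$ and $\phi(t)=\mathrm{sign}(t)(1-e^{-|t|})$. Define $P(\phi(t))=\phi(t+1)$, and let $P$ fix the point $\pm1$.

Put $c_n=1-e^{-n/2}$. The map $\phi/c_n$, restricted to $[-n/2,n/2]$, identifies $\mathbb R/n\mathbb Z$ with $N$. Let $f_n$ correspond to $t\mapsto t+1$ under this identification. Then $f_n^n=\mathrm{id}$. Since $\phi'(t)=e^{-|t|}$, the maps $P$ and $f_n$ are all $e$-bi-Lipschitz.

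Outside an $O(e^{-n/2})$-neighbourhood of $\pm1$ we have $f_n(z)=P(c_nz)/c_n$. Inside it, both maps move points by $O(e^{-n/2})$. So $f_n$ is uniformly within $O(e^{-n/2})$ of $P$.

On the full shift $\{0,1\}^{\mathbb Z}$ with its uniform Bernoulli measure, define:

- $A(x)=\mathrm{id}$ if $x_0=1$;
- $A(x)=f_n$ if $x_0$ lies in a maximal run of $n$ zeros;
- $A(x)=P$ if $x_0$ lies in an infinite run of zeros.

This cocycle is Hölder in the uniform distance. Put $u(x)=\mathrm{id}$ if $x_0=1$, and $u(x)=f_n^{\,j}$ if $x_0$ is the $(j+1)$-st zero of a run of length $n$. Then $u$ solves (1) almost everywhere. But $A(0^\infty)=P\ne\mathrm{id}$, so there is no continuous solution.

**Example 2. In case (V), the trivial cocycle cannot be replaced by an isometric one.**

Furstenberg [F] constructed a minimal, analytic, area-preserving diffeomorphism of $\mathbb T^2$ that is conjugate in $\mathrm{Aut}(\mathbb T^2,m)$ to a non-minimal translation $(s,t)\mapsto(s+\alpha,t)$. View the two maps as constant cocycles over a full shift. They are conjugate in $\mathrm{Aut}(\mathbb T^2,m)$. No continuous family of homeomorphisms conjugates them, as one sees at a fixed point of the shift.

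Two questions are not settled here. One is whether case (H) holds for $r=1$. The other is whether case (V) extends to cocycles that do not preserve volume, with $u(x)$ merely nonsingular.
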